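\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof}. }{\hfill$\Box$\medskip}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\K}{{\sf K}}
\newcommand{\I}{{\sf I}}
\newcommand{\Sc}{{\sf S}}
\newcommand{\one}{{\sf 1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}^*}
\newcommand{\Hp}{\mathcal{H}^+}
\newcommand{\RT}{{\sf RT}}
\newcommand{\be}{\beta\eta}

\title{Equivalences between Realizability Toposes on Term Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
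We settle the question whether a semi-sensible $\lambda$-theory is determined by the realizability topos on its closed term model. In general it is not, and these toposes cannot be classified by real-valued Borel invariants. On the other hand, among semi-sensible theories the topos does determine $\lambda\be$, $\Hs$ and every theory contained in B\"ohm tree equality. For theories between $\lambda\be$ and Morris's theory $\Hp$, we characterize equivalence of the toposes in terms of finite hereditary permutators.
\end{abstract}

\section*{Introduction}
An early comparison of realizability toposes is due to Johnstone and Robinson \cite{JR}, who separated the effective topos from the toposes on total combinatory algebras. In his thesis \cite{Longley}, Longley reduced the equivalence of two realizability toposes to the existence of mutually inverse simulations between the underlying algebras, and derived further inequivalences from this.

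A large family of examples comes from syntax. For every $\lambda$-theory $\cT$, the closed terms modulo $\cT$ form a combinatory algebra $\Lambda^0/\cT$, and hence give a topos $\RT(\cT)$. Phoa \cite{Phoa} developed domain theory in the topos for B\"ohm tree equality, and Longley used the toposes of semi-sensible theories to interpret PCF. This work leaves a basic question:
\begin{quote}
If $\cS$ and $\cT$ are semi-sensible and $\RT(\cS)\simeq\RT(\cT)$, must $\cS=\cT$?
\end{quote}
We know of no earlier answer, even for the pair $\lambda\beta$, $\lambda\be$. There are two difficulties. A simulation need not preserve application, and mutually inverse simulations are only inverse up to a definable recoding, so they need not be bijections.

We show that the answer is no. For instance, the theories
$$\lambda\be+(\Omega y=\Omega z)\qquad\text{and}\qquad\lambda\be+(\Omega xy=\Omega xz)$$
are distinct and have equivalent toposes (theorem~\ref{counter}). The equivalence comes from \emph{twisting}: application $ab$ is replaced by $a(\pi b)$, for an invertible term $\pi$.

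Most of the paper goes into showing that this failure can be controlled. We bring an arbitrary equivalence into a normal form, from which a twist can be read off. Below the B\"ohm tree theory $\cB$ the twist must be trivial. So every theory contained in $\cB$, such as $\lambda\beta$, $\mathcal H$, L\'evy--Longo tree equality or $\cB$ itself, differs in its topos from all other semi-sensible theories (theorem~\ref{bohm}). Between $\lambda\be$ and $\Hp$, where the counterexamples lie, twists account for all coincidences (theorem~\ref{morris}). The theories $\lambda\be$ and $\Hs$ are again determined by their toposes.

We do not classify the semi-sensible theories outside these ranges, and our positive results say nothing about theories that are not semi-sensible.

Section~\ref{background} fixes notation and states the known results that we use.

\section{Background}\label{background}
\subsection{Lambda theories}
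Our reference for the $\lambda$-calculus is \cite{Bar}. The terms $\K,\Sc,\I,\Omega$ are as usual, and $\one=\lambda ab.ab$. We write $\K^nM$ for $\K(\cdots(\K M))$ and $M\Omega^n$ for $M\Omega\cdots\Omega$, with $n$ copies in each case. ``Head normal form'' is abbreviated to hnf.

All $\lambda$-theories are assumed consistent. A theory is determined by its closed equations. It is \emph{extensional} if it contains $\lambda\be$, and \emph{semi-sensible} if it equates no solvable term with an unsolvable one. It satisfies the \emph{$\omega$-rule} if it contains $M=N$ whenever it contains $ML=NL$ for all closed $L$.

Write $M\sqsubseteq N$ if for every context $C$, solvability of $C[M]$ implies solvability of $C[N]$. The associated equivalence $\approx$ is the theory $\Hs$, which contains every semi-sensible theory. Morris's theory $\Hp$ is defined in the same way, with ``has a normal form'' in place of ``is solvable''. The theory $\cB$ equates terms with the same B\"ohm tree. We have $\cB\subseteq\Hp\subseteq\Hs$, and the last two are extensional.

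The following facts are in \cite{Hyland,Wadsworth}; see also \cite{Bar}, chapters 16, 17 and 19.

\begin{theorem}[Hyland, Wadsworth]\label{HW}
\begin{enumerate}
\item The unsolvable terms are the least terms for $\sqsubseteq$. We have $M\sqsubseteq N$ if and only if this holds for all closed substitution instances. For closed $M,N$ it holds if and only if $PN$ is solvable for each closed $P$ such that $PM$ is. The theory $\Hs$ satisfies the $\omega$-rule.
\item If $M\sqsubseteq N$ and $M$ is solvable, then $M$ and $N$ have hnfs which $\eta$-expand to $\lambda\vec x.yM_1\cdots M_m$ and $\lambda\vec x.yN_1\cdots N_m$, with $M_j\sqsubseteq N_j$ for all $j$.
\item The order of the model $P\omega$ induces a preorder $\leq$ on terms which is compatible with application, and whose associated equivalence is $\cB$. If $N$ is a $\be$-normal form and $M\approx N$, then $N\leq M$.
\end{enumerate}
\end{theorem}
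By ii), if $M\sqsubseteq N$ then every variable free in the B\"ohm tree of $M$ is free in that of $N$. A free variable of $M$ that is absent from its B\"ohm tree can be replaced by $\Omega$ without changing the tree.

If $N$ has a normal form, then $M=_{\cB}N$ implies $M=_\beta N$. By B\"ohm's theorem, two normalizable terms with $M\approx N$ are $\be$-equal. So if $N$ has a normal form, $M=_{\Hp}N$ implies $M=_{\be}N$. We also need:

\begin{theorem}[\cite{IMP}]\label{omega} The theory $\Hp$ satisfies the $\omega$-rule.
\end{theorem}

A closed term with hnf $\lambda x_1\cdots x_n.x_j\vec M$ has \emph{head index} $j$. By \ref{HW}ii), solvable terms that are comparable under $\sqsubseteq$ have the same head index.

\begin{lemma}\label{basic} In this lemma $M,N,P,C,D$ are closed.
\begin{enumerate}
\item If $M,N$ are solvable with different head indices, then for all $C,D$ there is $P$ with $PM=_\beta C$ and $PN=_\beta D$.
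\item If $M\approx\K^nN$, then $M=_{\cB}\K^n(M\Omega^n)$. If moreover $M$ is solvable, then $M=_\beta\lambda y_1\cdots y_n.Q$ for some $Q\approx N$.
\item If $P$ is solvable and $P\Omega$ is not, there is an integer $d$ such that for all sufficiently large $t$ and all $C$, $P(\K^tC)=_\beta\K^{t+d}C$.
\end{enumerate}
\end{lemma}
\begin{proof} i) Apply both terms to one long list of arguments. Put $\K^uC$ and $\K^vD$ at the two head positions, where $u$ and $v$ are the numbers of arguments these will receive.

ii) If $M$ is unsolvable, so is $\K^n(M\Omega^n)$. Otherwise its head index exceeds $n$, so $M=_\beta\lambda y_1\cdots y_n.Q$, and $Q\approx N$. The $y_j$ are then absent from the B\"ohm tree of $Q$, so $Q=_{\cB}M\Omega^n$.

iii) The hnf of $P$ has the form $\lambda ay_1\cdots y_s.aN_1\cdots N_m$. Take $d=s-m$ and $t\geq m$.
\end{proof}

\subsection{Hereditary permutators}
A closed term $P$ is a \emph{hereditary permutator} if, for some $s\geq0$ and some permutation $\sigma$ of $\{1,\ldots,s\}$,
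$$Px\;=_{\cB}\;\lambda y_1\cdots y_s.x(P_1y_{\sigma(1)})\cdots(P_sy_{\sigma(s)}),$$
where the $P_j$ are again hereditary permutators. This definition is coinductive. We call $P$ \emph{finite} if its B\"ohm tree is finite. It then has a $\beta$-normal form, which is a linear term, and we identify it with that normal form.

A closed term is \emph{invertible} in a theory if it has a two-sided inverse for composition.

\begin{theorem}[Dezani \cite{Dezani}, Bergstra and Klop \cite{BK}]\label{inv} The invertible terms of $\Hs$ are the hereditary permutators. Those of $\lambda\be$ are the finite ones.
\end{theorem}

\begin{lemma}\label{comp} The composite of two hereditary permutators is a hereditary permutator. It is finite if and only if both factors are.
\end{lemma}
\begin{proof} Pad the shorter of the lists $(P_j)$, $(Q_j)$ with copies of $\I$. The immediate subtrees of $P\circ Q$ are given by composites $Q_j\circ P_{\tau(j)}$, for a permutation $\tau$. By induction on $d$, if either factor has depth at least $d$, then so has the composite. The composite of two finite permutators is linear, hence normalizable.
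\end{proof}

\subsection{Equivalence of realizability toposes}
A \emph{polynomial} of a total combinatory algebra $A$ is a map of the form $(x_1,\ldots,x_n)\mapsto ax_1\cdots x_n$ with $a\in A$. A function $f:B\to A$ is \emph{applicative} if there is $r\in A$ such that $f(bb')=rf(b)f(b')$ for all $b,b'$.

Longley showed that two realizability toposes are equivalent precisely when their algebras are equivalent in the 2-category of applicative morphisms. He also showed that the morphisms in an equivalence may be taken single-valued. For total algebras this reads as follows, and it is all we need to know about the toposes.

\begin{theorem}[Longley \cite{Longley}]\label{longley} The realizability toposes on $A$ and $B$ are equivalent if and only if there are applicative functions $f:B\to A$ and $g:A\to B$ such that $fg$ and $gf$ are polynomials with polynomial left inverses.
\end{theorem}

\section{Twisting application}\label{twists}
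Replacing the application of an algebra by another definable operation on the same set is a known way to obtain an equivalent algebra; Faber and van Oosten \cite{FvO} use it to make certain partial algebras total. Here the effect will be to change the equational theory.

\begin{definition}\em Let $\pi$ be a finite hereditary permutator, with $\be$-inverse $\pi^{-1}$. The \emph{twist} $M^\pi$ of a term $M$ is defined by
$$x^\pi=x,\qquad(MN)^\pi=M^\pi(\pi N^\pi),\qquad(\lambda x.M)^\pi=\lambda x.M^\pi[\pi^{-1}x/x].$$
For an extensional theory $\cS$, let $\cS^\pi$ consist of the equations $M=N$ such that $M^\pi=_{\cS}N^\pi$. We say that $\pi$ \emph{generates} $\cS$ if every closed term is $\cS$-equal to the twist of a closed term.
\end{definition}
Twisting commutes with substitution, and both $\pi^{-1}(\pi x)$ and $\pi(\pi^{-1}x)$ $\be$-reduce to $x$. So if $M$ $\be$-reduces to $N$, then $M^\pi$ $\be$-reduces to $N^\pi$. It follows that $\cS^\pi$ is an extensional $\lambda$-theory.

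\begin{proposition}\label{twistequiv} If $\pi$ generates $\cS$, then $\RT(\cS^\pi)\simeq\RT(\cS)$.
\end{proposition}
\begin{proof} Twisting gives a bijection $f:\Lambda^0/\cS^\pi\to\Lambda^0/\cS$, which is applicative since $f(MN)=f(M)(\pi f(N))$. Choose a closed $R$ with $R^\pi=_{\cS}\lambda ab.\pi^{-1}a(\pi^{-1}b)$. Then $f(RMN)=f(M)f(N)$, so $f^{-1}$ is applicative too. Apply theorem~\ref{longley}.
\end{proof}

\begin{lemma}\label{untwist} Let $\pi,\tau$ be finite hereditary permutators with $(\tau x)^\pi=_{\be}\pi^{-1}x$. Then $(M^\tau)^\pi=_{\be}M$ for all $M$.
\end{lemma}
\begin{proof} We work modulo $\be$. By substitution, $(\tau N)^\pi=\pi^{-1}N^\pi$. Taking $N=\tau^{-1}x$ gives $(\tau^{-1}x)^\pi=\pi x$. Writing $M'$ for $(M^\tau)^\pi$, we find
$$(MN)'=M'(\pi(\pi^{-1}N'))=M'N'$$
and
$$(\lambda x.M)'=\lambda x.M'[\pi x/x][\pi^{-1}x/x]=\lambda x.M'.$$
The lemma follows by induction.
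\end{proof}

For $k\geq1$ let $E_k$ be the equation $\Omega x_1\cdots x_{k-1}y=\Omega x_1\cdots x_{k-1}z$. It says that $\Omega$ ignores its $k$-th argument. For a set $J$ of positive integers, let $\cT_J$ be the theory generated by $\lambda\be$ and the $E_k$ with $k\in J$. Both sides of $E_k$ are unsolvable, so $\cT_J\subseteq\Hp$, and $\cT_J$ is semi-sensible.

\begin{theorem}\label{counter} The theories $\cT_J$ are pairwise distinct. If $\sigma$ is a permutation of the positive integers with finite support, then $\RT(\cT_J)\simeq\RT(\cT_{\sigma J})$.
\end{theorem}
\begin{proof} Suppose $\cT_J$ proves $E_k$, with $k\notin J$. Take $n\geq k$ such that the proof uses only axioms $E_j$ with $j\leq n$, and put $P=\lambda x_1\cdots x_n.x_k$. In $\lambda\be+(\Omega=P)$ these axioms hold, while $E_k$ implies $y=z$. So it suffices to see that this theory is consistent.

This is the easiness of $\Omega$, due to Jacopini; we recall Mitschke's argument (cf.\ \cite{Bar}, section 15.3). Add the rule $\Omega\to P$. It is confluent, because distinct occurrences of $\Omega$ are disjoint. It commutes with $\be$-reduction: the only redex in $\Omega$ is $\Omega$, which contracts to itself, and replacing $\Omega$ by $P$ destroys no other redex. By the Hindley--Rosen lemma the combined reduction is confluent, so it does not equate $y$ and $z$.

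For the second statement we work modulo $\be$. Let $\sigma$ fix all numbers above $n$, and put
$$\rho=\lambda ax_1\cdots x_n.ax_{\sigma(1)}\cdots x_{\sigma(n)},\qquad\pi=\lambda ax.\rho(ax).$$
The inverses $\rho^{-1},\pi^{-1}$ arise in the same way from $\sigma^{-1}$.

If $Q$ is any term of the form $\lambda ax_1\cdots x_m.ax_{\tau(1)}\cdots x_{\tau(m)}$, then $Q^\pi=Q\circ\pi^{-1}$, so $(Qx)^\pi=Qx$. Both $\pi$ and $\pi^{-1}$ have this form. By lemma~\ref{untwist}, the twists by $\pi$ and by $\pi^{-1}$ are mutually inverse. In particular $\pi$ generates every extensional theory.

With $\omega=\lambda x.xx$ we have $\omega^\pi=\lambda x.\pi^{-1}xx=\lambda x.\rho^{-1}(xx)$. Hence $\pi\omega^\pi=\omega$, and
$$\Omega^\pi=\omega^\pi(\pi\omega^\pi)=\omega^\pi\omega=\rho^{-1}\Omega.$$
So the twist of $E_k$ holds if $\rho^{-1}\Omega$ ignores its $k$-th argument, which follows from $E_{\sigma(k)}$. Thus $\cT_J\subseteq(\cT_{\sigma J})^\pi$.

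The same argument for $\sigma^{-1}$ gives $\cT_{\sigma J}\subseteq(\cT_J)^{\pi^{-1}}$. Since the twists are mutually inverse, $\cT_J=(\cT_{\sigma J})^\pi$. Now apply proposition~\ref{twistequiv}.
\end{proof}

We regard theories as points of the Cantor space of sets of equations.

\begin{corollary} There is no real-valued Borel function $c$ on semi-sensible theories such that $c(\cS)=c(\cT)$ precisely when $\RT(\cS)\simeq\RT(\cT)$.
\end{corollary}
\begin{proof} The function $f:\Lambda^0/\cT\to\Lambda^0/\cS$ of theorem~\ref{longley} is injective. So $\cT$ can be recovered from $\cS$ and the three elements $r,f(\K),f(\Sc)$. Hence only countably many theories share a given topos.

Given $c$, the map $J\mapsto c(\cT_J)$ is Borel and invariant under permutations of finite support. By the Hewitt--Savage zero-one law it is constant almost everywhere for the coin-tossing measure. Then uncountably many of the $\cT_J$ share a topos, a contradiction.
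\end{proof}

\section{A normal form for equivalences}\label{normal}
Throughout this section, $\cS$ and $\cT$ are semi-sensible and $\RT(\cS)\simeq\RT(\cT)$. Put $X=\Lambda^0/\cS$ and $Y=\Lambda^0/\cT$, and take $f:Y\to X$ and $g:X\to Y$ as in theorem~\ref{longley}. Solvability, head indices and $\sqsubseteq$ make sense for elements of $X$ and $Y$.

\subsection{Definable maps}
\begin{definition}\em A map $\varphi:X^m\times Y^n\to X$ is \emph{definable} if there is $a\in X$ with $\varphi(\vec x,\vec y)=a\vec xf(y_1)\cdots f(y_n)$. A map $\varphi$ with values in $Y$ is definable if $f\varphi$ is.
\end{definition}

\begin{lemma}\label{definable} The definable maps include the constants and projections, and are closed under composition. The definable maps $X^n\to X$ are the polynomials of $X$, and the definable maps $Y^n\to Y$ are the polynomials of $Y$. Each of $X$ and $Y$ is a retract of the other by definable maps.
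\end{lemma}
\begin{proof} The first statement and the one about $X$ are immediate. Polynomials of $Y$ are definable since $f$ is applicative.

Conversely, let $\varphi:Y^n\to Y$ be definable. Since $g$ is applicative and $gf$ is a polynomial, $gf\varphi$ is a polynomial of $Y$. Composing with a polynomial left inverse of $gf$ shows that $\varphi$ is one.

Finally, $f$ and $g$ are definable, and the left inverses of $gf$ and $fg$ give them definable left inverses.
\end{proof}

From now on we use only these properties, which are symmetric in $X$ and $Y$.

\begin{lemma}\label{mono} Definable maps are monotone for $\sqsubseteq$.
\end{lemma}
\begin{proof} This is clear for polynomials. By symmetry and \ref{HW}i), it suffices to prove: if $\psi:X\to Y$ is definable, $a\sqsubseteq b$ and $\psi(a)$ is solvable, then $\psi(b)$ is solvable.

Choose a solvable $c\in Y$ whose head index differs from that of $\psi(a)$. By \ref{basic}i) and the existence of a definable surjection $Y\to X$, there is a definable $\chi:Y\to X$ with $\chi\psi(a)=\K$ and $\chi(c)=\K\I$. Since $\chi\psi$ is a polynomial, $\K\sqsubseteq\chi\psi(b)$. So $\chi\psi(b)$ has head index 1, while $\chi(c)$ has head index 2.

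Using \ref{basic}i) again, and a definable surjection $X\to Y$, we obtain a polynomial of $Y$ that sends $\psi(b)$ to $\K$ and $c$ to $\K\I$. If $\psi(b)$ were unsolvable, we would have $\psi(b)\sqsubseteq c$, and hence $\K\sqsubseteq\K\I$, which is false.
\end{proof}

It follows that definable surjections preserve unsolvability. Call a unary polynomial \emph{strict} if it preserves unsolvability and takes at least one solvable value. Lemma~\ref{basic}iii) applies to strict polynomials.

\begin{lemma}\label{idem} The range of a strict idempotent polynomial $e$ of $X$ contains $\K^aX$ for some $a$. The same holds for $Y$.
\end{lemma}
\begin{proof} We have $e(\K^tx)=\K^{t+d}x$ for large $t$. Idempotence gives $\K^{t+2d}\I=\K^{t+d}\I$, so $d=0$.
\end{proof}

\begin{proposition}\label{commute} There are definable maps $i:Y\to X$ and $p:X\to Y$, both preserving unsolvability, such that $pi={\rm id}_Y$ and $i(\K y)=\K\,i(y)$ for all $y$.
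\end{proposition}
\begin{proof} Take definable surjections $u:Y\to X$ and $v:X\to Y$. The polynomial $vu$ is strict, so there are $m,s$ with $vu(\K^my)=\K^sy$ for all $y$. Put $i(y)=u(\K^my)$ and $p(x)=v(x)\Omega^s$. These maps preserve unsolvability, and $pi={\rm id}_Y$.

Let $W=i(Y)$. The maps $i$ and $p$ restrict to inverse bijections between $Y$ and $W$, which preserve solvability. Let $k:W\to W$ be given by $k(i(y))=i(\K y)$.

By lemma~\ref{idem} applied to $ip$, we have $\K^aX\subseteq W$ for some $a$. The polynomial $y\mapsto p(\K^a(i(y)\Omega^a))$ of $Y$ is strict and idempotent, with range $p(\K^aX)$. So the same lemma gives $k^tW\subseteq\K^aX$ for large $t$.

The polynomials $x\mapsto i(\K\,p(x))$ and $y\mapsto p(\K\,i(y))$ are strict as well. By \ref{basic}iii) and the two inclusions just obtained, there are integers $d,d'$ such that for large $t$, all $x\in X$ and all $w\in W$,
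\begin{equation}\label{shifts}
k(\K^tx)=\K^{t+d}x,\qquad\K(k^tw)=k^{t+d'}w.
\end{equation}

If $d\leq0$, then for a fixed large $t$ the element $\K^t\I$ lies in $k^bW$ for every $b$. Then $p(\K^t\I)$ is solvable and lies in every $\K^bY$, which its head index forbids. So $d\geq1$. Likewise $d'\leq0$ would put the solvable element $k^t(i(\I))$ in every $\K^bX$. So $d'\geq1$.

For large enough $t$, the first equation shows that $w=\K^t\I$ lies far enough down the chain $(k^bW)$ for the second to apply. Then $\K w=k^{d'}w=\K^{dd'}w$, so $d=d'=1$.

Now fix a large $t$, replace $i$ by $y\mapsto i(\K^ty)$, and replace $p$ by $x\mapsto p(x)\Omega^t$. The second equation of (\ref{shifts}) becomes $\K\,i(y)=i(\K y)$.
\end{proof}

Fix such $i$ and $p$, and put $W=i(Y)$. By lemma~\ref{idem} we can fix $a$ with $\K^aX\subseteq W$.

\subsection{The equivalence modulo $\Hs$}
Let $D=\Lambda^0/\Hs$, which is extensional by the $\omega$-rule. It is the quotient by $\approx$ of both $X$ and $Y$. By lemma~\ref{mono}, definable maps descend to $D$, and we keep their names.

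\begin{lemma}\label{deflation} Let $q$ be an idempotent polynomial of $D$ with $q(x)\sqsubseteq x$ for all $x$. Suppose that its range $V$ contains a solvable element and that $\K V\subseteq V$. Then there is $n$ such that:
\begin{enumerate}
\item $V\subseteq\K^nD$;
\item $q(x)$ is solvable for every solvable $x\in\K^nD$;
\item $V$ has an element with head index $n+1$.
\end{enumerate}
\end{lemma}
\begin{proof} By \ref{HW}, $q(x)=\lambda y_1\cdots y_s.xN_1\cdots N_s$ with $N_j\sqsubseteq y_j$. So $N_j$ is either unsolvable or has head variable $y_j$, and no other variable is free in its B\"ohm tree. Let $F$ be the set of $j\leq s$ for which $N_j$ is unsolvable.

Suppose $x$ has head index $j$. If $j\in F$, then $q(x)$ is unsolvable; otherwise $q(x)$ is solvable with head index $j$. So the head indices occurring in $V$ are those outside $F$.

As $\K V\subseteq V$, these indices are closed under successor. Hence $F=\{1,\ldots,n\}$ for some $n\geq0$, which gives ii) and iii). Moreover $y_1,\ldots,y_n$ are absent from the B\"ohm trees of all the $N_j$, which gives i).
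\end{proof}

\begin{proposition}\label{range} There is $n\leq a$ such that $i(D)=\K^nD$.
\end{proposition}
\begin{proof} Let $\kappa(x)=\K^a(x\Omega^a)$. This is an idempotent polynomial of $D$ with range $\K^aD$, and $\kappa(x)\sqsubseteq x$.

Put $q(x)=i(p(\K^ax)\Omega^a)$. Since $i$ commutes with $\K$ and $\K^aX\subseteq W$,
$$\K^aq(x)=i\kappa p(\K^ax)\sqsubseteq ip(\K^ax)=\K^ax.$$
So $q(x)\sqsubseteq x$. Also $q(i(y))=i(y)$, so $q$ is idempotent with range $i(D)$, and this range is closed under $\K$. Lemma~\ref{deflation} gives $n$ such that $i(D)\subseteq\K^nD$ and $i(D)$ has an element $w$ with head index $n+1$.

Next put $q'=p\kappa i$. It is idempotent, and $q'(y)\sqsubseteq pi(y)=y$. Its range $p(\K^aD)$ is closed under $\K$. Let $n'$ be the number given for $q'$ by lemma~\ref{deflation}.

By \ref{deflation}i), $\K^aD\subseteq\K^{n'}i(D)$. By \ref{deflation}ii), $q'(\K^{n'}p(w))=p\kappa(\K^{n'}w)$ is solvable. Hence $\kappa(\K^{n'}w)$ is solvable, so the head index $n+n'+1$ of $\K^{n'}w$ exceeds $a$. Therefore
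$$\K^aD\subseteq\K^{n'}i(D)\subseteq\K^{n+n'}D\subseteq\K^aD.$$
All these sets are equal, so $a=n+n'$ and $i(D)=\K^nD$.
\end{proof}

With this $n$, define $h:Y\to X$ by $h(y)=i(y)\Omega^n$. Choose a closed term $r$ such that, in $X$,
\begin{equation}\label{rdef}
rxz=h\big(p(\K^nx)\,p(\K^nz)\big).
\end{equation}
On $D$, the map $h$ is a bijection with inverse $x\mapsto p(\K^nx)$. It commutes with $\K$, and it carries application to the operation $x*z=rxz$.

\begin{proposition}\label{shape} There are a hereditary permutator $\pi$ and terms $U_j\approx y_j$, with $y_j$ as only free variable, such that for variables $x,z$,
$$rxz\;=_{\cB}\;\lambda y_1\cdots y_t.x(\pi z)U_1\cdots U_t.$$
\end{proposition}
\begin{proof} We first work in $D$. The structure $(D,*)$ is extensional, being isomorphic to $D$. By lemma~\ref{definable} it has the same polynomials as $D$, so there is $c$ with $(c*x)*z=xz$.

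Thus $r(c*x)=x$ for all $x$. The map $x\mapsto rx$ is injective by extensionality of $*$, so $x\mapsto c*x$ is a two-sided inverse of it. By the $\omega$-rule and theorem~\ref{inv}, $r$ is a hereditary permutator. After $\eta$-expanding if necessary,
$$rx\approx\lambda y_1\cdots y_s.x(P_1y_{\sigma(1)})\cdots(P_sy_{\sigma(s)})\qquad(s\geq1).$$

Since $h$ commutes with $\K$, we have $(\K x)*z=x$. This forces $P_jy_{\sigma(j)}\approx y_j$ for $j\geq2$. Hence $\sigma$ is the identity, and $rxz\approx x(P_1z)$.

By \ref{HW}ii), $rxz$ has a hnf $\lambda y_1\cdots y_t.xZU_1\cdots U_t$ with $Z\approx P_1z$ and $U_j\approx y_j$. Replace by $\Omega$ all free variables of $Z$ other than $z$, and all those of $U_j$ other than $y_j$. This changes no B\"ohm tree. Then $\pi=\lambda z.Z$ is invertible in $\Hs$, so it is a hereditary permutator.
\end{proof}

\subsection{The equivalence modulo B\"ohm trees}
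\begin{proposition}\label{modE} Let $\cE$ be a $\lambda$-theory containing $\cS$ and $\cB$. Then for $y,y'\in Y$ and $x,z\in X$:
\begin{enumerate}
\item $i(y)=_{\cE}\K^nh(y)$;
\item $h(yy')=_{\cE}r\,h(y)\,h(y')$ and $h(\K y)=_{\cE}\K\,h(y)$;
\item $x$ is $\cE$-equal to a value of $h$;
\item $r(\K x)z=_{\cE}x$ and $r\,h(\I)\,z=_{\cE}z$.
\end{enumerate}
\end{proposition}
\begin{proof} i) follows from \ref{range} and \ref{basic}ii).

ii) The first equation follows from i) and (\ref{rdef}), because $(w,w')\mapsto h(p(w)p(w'))$ is a polynomial of $X$ and so respects $\cE$. The second follows from i) and $i(\K y)=\K\,i(y)$.

iii) If $x$ is unsolvable, then $x=_{\cE}h(\Omega)$. Otherwise write $\K^ax=i(M)$, with $M$ solvable, and put $b=a-n$. By \ref{range}, $M\approx\K^bN$ for some closed $N$. So $M=_\beta\lambda y_1\cdots y_b.Q$ with $Q\approx N$. Consider
$$G=\lambda vy_1\cdots y_b.Q[vy_1/y_1,\ldots,vy_b/y_b].$$
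We have $G\I=_\beta M$, and $G(\K\Omega)=_\beta\K^bM'$ for a closed $M'$. Moreover $GL\approx\K^bN$ for every closed $L$.

By lemma~\ref{mono}, the polynomial $w\mapsto i(G\,p(w))$ of $X$ is constant modulo $\Hs$. By the $\omega$-rule and \ref{basic}ii), it is then constant modulo $\cE$. Evaluating it at $i(\I)$ and at $i(\K\Omega)$ gives
$$\K^ax=i(M)=_{\cE}i(\K^bM')=\K^bi(M')=_{\cE}\K^ah(M').$$
So $x=_{\cE}h(M')$.

iv) Apply ii) to the equations $\K yy'=y$ and $\I y=y$, and use iii).
\end{proof}

\section{Recovering the theory from the topos}
\subsection{Theories contained in $\cB$}
\begin{theorem}\label{bohm} Let $\cS\subseteq\cB$ or $\cS=\Hs$. If $\cT$ is semi-sensible and $\RT(\cT)\simeq\RT(\cS)$, then $\cT=\cS$.
\end{theorem}
\begin{proof} We use the notation of section~\ref{normal}. If $\cS=\Hs$, then $y\approx y'$ implies $i(y)=i(y')$ by lemma~\ref{mono}, and hence $y=y'$. So $\cT=\Hs$.

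Now let $\cS\subseteq\cB$, and take $\cE=\cB$ in proposition~\ref{modE}. We first determine $r$, starting from the form in \ref{shape}.

Suppose $t\geq1$. The equation $r(\K\I)\I=_{\cB}\I$ says that $\lambda y_1\cdots y_t.U_1\cdots U_t=_{\cB}\I$. Counting leading abstractions gives $t=1$, and then $U_1=_{\cB}y_1$.

By \ref{modE}iv), $\pi$ is injective on closed terms modulo $\cB$. In particular $\pi\I\neq_{\cB}\pi\one$. Write $\pi z=_{\cB}\lambda w_1\cdots w_s.zV_1\cdots V_s$, with $z$ not free in the $V_j$. If $s\geq2$, or if $s=1$ and the hnf of $V_1$ is an abstraction, then substituting $\I$ and $\one$ for $z$ gives $\beta$-equal results. So either $s=0$, or $s=1$ and $V_1=_{\cB}w_1$.

Hence $rxz$ has the B\"ohm tree of one of the following normal forms, and is $\beta$-equal to it:
\begin{equation}\label{four}
xz,\qquad x(\lambda w.zw),\qquad\lambda y.xzy,\qquad\lambda y.x(\lambda w.zw)y.
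\end{equation}
Every closed term is unsolvable or $\beta$-equal to an abstraction, so $\one C=_{\cB}C$ for closed $C$. Therefore $h(MN)=_{\cB}h(M)h(N)$ for closed $M,N$.

On $D$, the map $h$ is now an automorphism of an extensional applicative structure. It fixes $\K$ and $\Sc$, so $h(M)\approx M$ for all closed $M$. By \ref{HW}iii), $\K\leq h(\K)$ and $\Sc\leq h(\Sc)$. Every closed term is $\beta$-equal to a combination of $\K$ and $\Sc$, so $M\leq h(M)$ for all closed $M$.

By \ref{modE}iii), choose $M$ with $h(M)=_{\cB}\K$. Then $M\approx\K$, so
$$\K\leq M\leq h(M)\leq\K.$$
Hence $M=_{\cB}\K$, so $M=_\beta\K$, and $h(\K)=_{\cB}\K$. In the same way $h(\Sc)=_{\cB}\Sc$. We conclude that $h(M)=_{\cB}M$ for all closed $M$.

It remains to pass from $\cB$ to $\cS$. If $N$ is a closed $\beta$-normal form, then $i(N)=_{\cB}\K^nN$. So $i(N)=\K^nN$ in $X$, and $p(\K^nN)=N$ in $Y$.

Given a closed $M$, let $M^\circ$ result from $M$ by replacing every application $PQ$ by $vPQ$, for a fresh variable $v$. Then $N=\lambda vz.zM^\circ$ is a closed $\beta$-normal form, and $N\I=_\beta\lambda z.zM$. By (\ref{rdef}) and (\ref{four}) we have, in $X$,
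$$h(\lambda z.zM)=h(N\I)=rN\I=\lambda z.zM.$$
So $M=_{\cT}M'$ implies $\lambda z.zM=_{\cS}\lambda z.zM'$, and hence $M=_{\cS}M'$. Thus $\cT\subseteq\cS$. Now $\cT\subseteq\cB$ as well, and exchanging the two theories gives $\cS\subseteq\cT$.
\end{proof}

\subsection{Extensional theories contained in $\Hp$}
\begin{theorem}\label{morris} Let $\lambda\be\subseteq\cS\subseteq\Hp$, and let $\cT$ be semi-sensible. The following are equivalent:
\begin{enumerate}
\item $\RT(\cT)\simeq\RT(\cS)$;
\item $\cT=\cS^\pi$ for a finite hereditary permutator $\pi$ that generates $\cS$.
\end{enumerate}
\end{theorem}
\begin{proof} ii)$\Rightarrow$i) is proposition~\ref{twistequiv}.

i)$\Rightarrow$ii): take $\cE=\Hp$ in proposition~\ref{modE}, and $\pi$ as in \ref{shape}. By theorem~\ref{omega}, the equations \ref{modE}iv) hold for variables $x,z$.

The first of them says that $\lambda\vec y.xU_1\cdots U_t=_{\Hp}x$. Hence $rxz=_{\Hp}x(\pi z)$. The second now says that $h(\I)\circ\pi=_{\Hp}\I$. So $h(\I)$ is the inverse of $\pi$ in $\Hs$, hence a hereditary permutator, and $h(\I)\circ\pi$ has a normal form. By lemma~\ref{comp}, $\pi$ is finite.

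The algebra $\Lambda^0/\Hp$ is extensional, and so it remains extensional under the operation $x*z=x(\pi z)$. By \ref{modE}ii) and iii), $h(\K)$ and $h(\Sc)$ satisfy the defining equations of the two combinators for $*$. So do $\K^\pi$ and $\Sc^\pi$. Therefore $h(\K)=_{\Hp}\K^\pi$ and $h(\Sc)=_{\Hp}\Sc^\pi$.

The terms $\K^\pi$ and $\Sc^\pi$ have normal forms: the first duplicates no variable, and the body of the second comes from a linear term by identifying two free variables. So \ref{modE}i) gives $i(\K)=\K^n\K^\pi$ and $i(\Sc)=\K^n\Sc^\pi$ in $X$.

Let $R$ be a closed term for the polynomial $(x,z)\mapsto i(p(\K^nx)\,p(\K^nz))$. By \ref{modE}i), (\ref{rdef}) and the $\omega$-rule, $Rxz=_{\Hp}\K^n(x(\pi z))$ for variables $x,z$. The right-hand side has a normal form, so this equation holds in $\lambda\be$. Induction on combinations of $\K$ and $\Sc$ now gives
\begin{equation}\label{exact}
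i(M)=\K^nM^\pi\qquad\text{in $X$, for all closed $M$.}
\end{equation}
Since $i$ is injective, $\cT=\cS^\pi$.

Finally, for $x\in X$ write $\K^ax=i(M)$. Then $M^\pi=\K^{a-n}x$. So $x$ is the twist of $M\I\cdots\I$, with $a-n$ copies of $\I$, and $\pi$ generates $\cS$.
\end{proof}

To apply this to $\lambda\be$, we need to know that twisting cannot collapse an infinite tree.

\begin{lemma}\label{infinite} Let $\pi$ be a finite hereditary permutator. If the B\"ohm tree of $M$ is infinite, then $M^\pi$ has no normal form.
\end{lemma}
\begin{proof} Say that every term has \emph{visible depth} at least 0. A term has visible depth at least $d+1$ if it is of the form $\lambda\vec x.yM_1\cdots M_m$ and some $M_j$ has visible depth at least $d$. By a \emph{variant} of a term $N$ we mean a term $P(N[P_1x_1/x_1,\ldots,P_lx_l/x_l])$, where $P$ and the $P_j$ are finite hereditary permutators.

A permutator only rearranges arguments and applies permutators to them. So, by lemma~\ref{comp}, every variant of $(\lambda\vec x.yM_1\cdots M_m)^\pi$ has a hnf whose arguments include variants of all the $M_j^\pi$, up to $\beta$-conversion and renaming of variables. By induction on $d$, if $N$ has visible depth at least $d$, then every variant of $N^\pi$ has a B\"ohm tree of depth at least $d$.

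Now $M$ reduces to terms $N$ of arbitrarily large visible depth, and $M^\pi$ $\be$-reduces to each $N^\pi$. Suppose $M^\pi$ has a $\beta$-normal form $L$. Since $\beta$- and $\eta$-reduction commute, each $N^\pi$ has a $\beta$-normal form that is an $\eta$-reduct of $L$. The depths of these are bounded by the depth of $L$, a contradiction.
\end{proof}

\begin{theorem} If $\cT$ is semi-sensible and $\RT(\cT)\simeq\RT(\lambda\be)$, then $\cT=\lambda\be$.
\end{theorem}
\begin{proof} By theorem~\ref{morris}, $\cT=(\lambda\be)^\pi$ for some $\pi$ generating $\lambda\be$. By (\ref{exact}) and lemma~\ref{mono} applied to $p$, $M^\pi\approx N^\pi$ implies $M\approx N$. This extends from closed to open terms by abstraction.

Choose closed $\tau,\tau'$ whose twists are $\be$-equal to $\pi^{-1}\circ\pi^{-1}$ and $\I$. Then
$$(\tau x)^\pi=_{\be}\pi^{-1}x,\qquad(\tau'x)^\pi=_{\be}\pi x.$$
Both $\tau(\tau'x)$ and $\tau'(\tau x)$ twist to $x$. So $\tau$ is invertible in $\Hs$, and it is a hereditary permutator. Since $\tau^\pi$ has a normal form, $\tau$ is finite by lemma~\ref{infinite}. Lemma~\ref{untwist} now gives $(M^\tau)^\pi=_{\be}M$ for all $M$.

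In particular, the terms $(\pi x)^\tau$ and $\tau^{-1}x$ both have $\pi$-twist $\be$-equal to $\pi x$. So $(\pi x)^\tau\approx\tau^{-1}x$. Both terms are linear, hence normalizable, so they are $\be$-equal.

By lemma~\ref{untwist} with $\pi$ and $\tau$ exchanged, $(M^\pi)^\tau=_{\be}M$ for all $M$. Thus $M^\pi=_{\be}N^\pi$ implies $M=_{\be}N$, and $\cT=\lambda\be$.
\end{proof}

\end{document}
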